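\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbf B}
\newcommand{\g}{\mathbf g}
\newcommand{\cc}{\mathbf c}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[The Laurent phenomenon and conjectures on $\g$-vectors]
{The Laurent phenomenon and the conjectures on $\g$-vectors of sign-skew-symmetric cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

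\begin{abstract}
We deduce from the Laurent phenomenon, by a short induction, that the $\g$-vectors of a cluster are sign-coherent, form a basis of $\Z^n$, and obey the Fomin--Zelevinsky recurrence under a change of initial seed. The proof applies to every totally sign-skew-symmetric exchange matrix. It therefore covers the acyclic case, which Cao, Huang and Li settled by unfolding and categorification. The sign-coherence of $\cc$-vectors is proved along the way and is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} attach a cluster algebra to every {\bf totally sign-skew-symmetric} integer matrix, that is, to every sign-skew-symmetric matrix which stays so under all sequences of mutations. Skew-symmetrizable matrices have this property. So do acyclic sign-skew-symmetric matrices, by \cite[Theorem 2.17]{HL}.

Let $\mathcal A$ be such an algebra of rank $n$, with principal coefficients $y_1,\dots,y_n$ at a vertex $s$ of the $n$-regular tree $\T_n$. Denote its initial cluster by $(x_1,\dots,x_n)$ and its initial exchange matrix by $B_s=(b^s_{ij})$. Give $x_j$ the degree $e_j\in\Z^n$ and $y_j$ the degree $-B_se_j$. Each cluster variable $x_{i;t}$, $t\in\T_n$, is then homogeneous, and its degree $\g^s_{i;t}$ is its {\bf $\g$-vector} \cite[Section 6]{FZ4}. With $[a]_+=\max(a,0)$, three conjectures of \cite{FZ4} read as follows.

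\begin{conjecture}\label{c:sign}(\cite{FZ4}, Conjecture 6.13)
For each $t$ and $k$, the $k$-th coordinates of $\g^s_{1;t},\dots,\g^s_{n;t}$ are all $\geq0$ or all $\leq0$.
\end{conjecture}

\begin{conjecture}\label{c:basis}(\cite{FZ4}, Conjecture 7.10(2))
For each $t$, the family $\g^s_{1;t},\dots,\g^s_{n;t}$ is a $\Z$-basis of $\Z^n$.
\end{conjecture}

\begin{conjecture}\label{c:rec}(\cite{FZ4}, Conjecture 7.12)
Let $s$ and $s'$ be joined by an edge labeled $k$. If $\g^s_{i;t}=(g_1,\dots,g_n)$ and $\g^{s'}_{i;t}=(g'_1,\dots,g'_n)$, then
\begin{equation}\label{e:rec}
g'_l=\begin{cases}-g_k&\text{if }l=k;\\
g_l+[b^s_{lk}]_+\,g_k-b^s_{lk}\min(g_k,0)&\text{if }l\neq k.\end{cases}
\end{equation}
\end{conjecture}

\begin{remark}
(1) These statements are known. The skew-symmetric case was proved with quivers with potentials \cite{DWZ}. The skew-symmetrizable case follows from the theory of scattering diagrams \cite{GHKK}. Cao, Huang and Li \cite[Theorems 4.7 and 5.5]{CHL} proved them for sign-skew-symmetric matrices mutation equivalent to acyclic ones, using the unfolding of \cite{HL}, a $2$-Calabi--Yau category and \cite{DWZ}.

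(2) For skew-symmetrizable matrices, Nakanishi and Zelevinsky \cite{NZ} derived the conjectures from the sign-coherence of $\cc$-vectors. Liu \cite{L} extended their argument to totally sign-skew-symmetric matrices $B$, assuming in addition that the $\cc$-vectors of $B$ and $-B^T$ have equal signs. He checked this assumption in the acyclic case by unfolding. In general, the sign-coherence of $\cc$-vectors is due to Li and Pan \cite{LP} and the equality of signs to Pan \cite{P}. Both rest on the construction of polytope functions in \cite{LP}.
\end{remark}

Our aim is to show that the Laurent phenomenon is enough. The main result is Theorem \ref{t:main}: \emph{Conjectures \ref{c:sign}, \ref{c:basis} and \ref{c:rec} hold for all totally sign-skew-symmetric matrices.} The proof is an induction on distance in $\T_n$, with two steps.

(1) Suppose that the $\cc$-vectors behave well at all vertices \emph{before} $t$ on the path from $s$. Set every $y_l$ except $y_k$ equal to zero. Then the cluster at $t$ turns into a family of monomials in one of the two clusters of a rank one algebra. The Laurent phenomenon forbids negative powers of the mutable variable, and this is the sign-coherence of the $\g$-vectors \emph{at} $t$. See Proposition \ref{p:type}.

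(2) The same monomials yield \eqref{e:rec}, which turns these $\g$-vectors into the rows of a $C$-matrix for the reversed path. So the $\cc$-vectors behave well one step further than was assumed. See Proposition \ref{p:rec} and Theorem \ref{t:coh}.

Several ingredients are borrowed. The dualities between $C$- and $G$-matrices, the reversal of paths and the special role of the $\cc$-vectors $\pm e_k$ come from \cite{NZ}, and from \cite{L} in the absence of a symmetrizer. Lemma \ref{l:div}(1) is the divisibility condition familiar from the upper bounds of \cite{BFZ}. The conclusion of Proposition \ref{p:type} is essentially the rank one case of the enough $g$-pairs property of Cao and Li \cite{CL}. What appears to be new is the direct proof of that proposition, and the gain of one step which makes it unnecessary to know sign-coherence in advance.

The theorem of \cite{HL} quoted above serves only to know that acyclic matrices define cluster algebras, which the statements of \cite{CHL} presuppose. It does not enter our proofs. The categorification constructed in \cite{CHL} is not needed, and we do not discuss it.

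\section{An overview of principal coefficients}

We identify the signs $\pm$ with $\pm1$. The mutation in direction $p$ of an $m\times n$ matrix $(b_{ij})$, $m\geq n$, negates row $p$ and column $p$, and replaces every other entry by
\begin{equation}\label{e:mut}
b_{ij}+[b_{ip}]_+[b_{pj}]_+-[-b_{ip}]_+[-b_{pj}]_+\;=\;b_{ij}+b_{ip}[\eps b_{pj}]_+ ,
\end{equation}
where $\eps$ is any sign with $\eps b_{ip}\geq0$. A {\bf matrix pattern} is a family $\B=(B_t)_{t\in\T_n}$ of sign-skew-symmetric integer $n\times n$ matrices $B_t=(b^t_{ij})$ related by mutation along the edges of $\T_n$. By the left side of \eqref{e:mut}, mutation of square matrices commutes with transposition and with negation. Hence
\[
\B^T=(B_t^T)_{t\in\T_n}\qquad\text{and}\qquad \B^\vee=(-B_t^T)_{t\in\T_n}
\]
are matrix patterns too, and $(\B^\vee)^\vee=\B$, $(\B^\vee)^T=(\B^T)^\vee$.

Fix $s\in\T_n$. Mutating $\binom{B_s}{I_n}$ along the path from $s$ to $t$ gives a matrix $\binom{B_t}{C}$. We write $C=C^s_t(\B)$, and call its columns $\cc_{1;t},\dots,\cc_{n;t}$ the {\bf $\cc$-vectors}. The cluster variables with principal coefficients at $s$ are defined by $x_{i;s}=x_i$ and by the following rule. If an edge labeled $p$ joins $t$ and $t'$, then $x_{i;t'}=x_{i;t}$ for $i\neq p$, and
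\begin{equation}\label{e:ex}
x_{p;t}\,x_{p;t'}=y^{[\cc_{p;t}]_+}\prod_i x_{i;t}^{[b^t_{ip}]_+}+y^{[-\cc_{p;t}]_+}\prod_i x_{i;t}^{[-b^t_{ip}]_+}.
\end{equation}
Here $y^{\mathbf a}=\prod y_j^{a_j}$, and $[\;]_+$ acts on each coordinate. Let $G^s_t(\B)$ be the matrix with columns $\g_{i;t}=\g^s_{i;t}$. The corresponding objects for $\B^\vee$ are denoted by $\cc^\vee_{i;t}$, $x^\vee_{i;t}$ and $\g^\vee_{i;t}$.

Apart from the homogeneity which defines $\g$-vectors, we use only one result from the literature.

\begin{theorem}\label{t:laurent}(Laurent phenomenon; \cite{FZ1}, Theorem 3.1)
For every matrix pattern and all $t,v\in\T_n$, each $x_{i;t}$ is a Laurent polynomial in $x_{1;v},\dots,x_{n;v}$ with coefficients in $\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$.
\end{theorem}

\begin{definition}
The ordered pair $(s,t)$ is {\bf coherent} for $\B$ if for each $p$ there is a sign $\eps$ such that all coordinates of $\eps\cc_{p;t}$ and $\eps\cc^\vee_{p;t}$ are non-negative. It is {\bf admissible} if $(s,v)$ is coherent for every vertex $v\neq t$ on the path from $s$ to $t$.
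\end{definition}

Both notions are unchanged when $\B$ is replaced by $\B^\vee$. Note that admissibility asks nothing of the $\cc$-vectors at $t$ itself. The next lemma is standard (compare \cite[Proposition 5.6]{FZ4} and \cite{NZ,L}). We prove it to show that admissibility is all it requires. Put $\mathcal L=\Z[y_1,\dots,y_n][x_1^{\pm1},\dots,x_n^{\pm1}]$.

\begin{lemma}\label{l:dual}
Let $(s,t)$ be admissible. Then the following hold, as do the statements obtained by exchanging $\B$ and $\B^\vee$.

(1) $x_{i;t}\in\mathcal L$, and $x_{i;t}|_{y_1=\dots=y_n=0}=x^{\g_{i;t}}$.

(2) $\g_{i;t}\cdot\cc^\vee_{j;t}=\delta_{ij}$ for all $i,j$.
\end{lemma}

\begin{proof}
This is clear for $t=s$. Let $(s,t')$ be admissible, let the last edge of the path from $s$ to $t'$ join $t$ to $t'$ and have label $p$, and assume the lemma for $t$. By (2), the vectors $\cc_{p;t}$ and $\cc^\vee_{p;t}$ are nonzero. They have a common sign $\eps$, since $(s,t)$ is coherent. Thus \eqref{e:ex} becomes
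\begin{equation}\label{e:ex2}
x_{p;t}\,x_{p;t'}=y^{\eps\cc_{p;t}}\prod_{i\neq p} x_{i;t}^{[\eps b^t_{ip}]_+}+\prod_{i\neq p} x_{i;t}^{\beta_i},\qquad\text{where }\beta_i=[-\eps b^t_{ip}]_+ .
\end{equation}
The right side lies in $\mathcal L$. By (1), none of the primes $y_l$ of $\mathcal L$ divides $x_{p;t}$. As $x_{p;t'}$ is a Laurent polynomial by Theorem \ref{t:laurent}, it lies in $\mathcal L$. Setting all $y_l=0$ in \eqref{e:ex2} gives (1) for $t'$, with
\begin{equation}\label{e:g}
\g_{p;t'}=-\g_{p;t}+\sum_{i\neq p}\beta_i\,\g_{i;t}.
\end{equation}
The $(p,j)$ entry of $-B_t^T$ is $-b^t_{jp}$, so \eqref{e:mut} gives $\cc^\vee_{p;t'}=-\cc^\vee_{p;t}$ and $\cc^\vee_{j;t'}=\cc^\vee_{j;t}+\beta_j\cc^\vee_{p;t}$ for $j\neq p$. Hence $\g_{p;t'}\cdot\cc^\vee_{j;t'}=\beta_j-\beta_j=0$ for $j\neq p$. The other cases of (2) are immediate.
\end{proof}

\section{Reduction to rank one}\label{s:one}

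Fix a vertex $s$ and an index $k$. Put
\[
M_\pm=\prod_{l\neq k}x_l^{[\pm b^s_{lk}]_+},\qquad P=y_kM_++M_-,\qquad u_+=x_k,\qquad u_-=P/x_k .
\]
Thus $u_+u_-=P$ is the exchange relation at $s$ in direction $k$. Let $\M$ be the group of Laurent monomials in the $x_l$ with $l\neq k$, and let $R=\Z[y_k^{\pm1}][x_l^{\pm1}\mid l\neq k]$. For $z\in\mathcal L$, denote by $\overline z$ the result of setting $y_l=0$ for all $l\neq k$. The map $z\mapsto\overline z$ is a ring homomorphism.

\begin{definition}
Let $\sigma$ be a sign. A cluster variable $z\in\mathcal L$ has {\bf type $\sigma$} if $\overline z=m\,u_\sigma^a$ for some $m\in\M$ and $a\in\Z$. For cluster variables of $\B^\vee$, types are defined in the same way from $-B_s^T$.
\end{definition}

\begin{lemma}\label{l:div}
Let $z\in\mathcal L$ be a cluster variable, with $\g$-vector $(g_1,\dots,g_n)$.

(1) If $\overline z=fu_\sigma^{a}$ with $f\in R$ and $a<0$, then $P^{-a}$ divides $f$ in $R$.

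(2) If $\overline z=m\,u_\sigma^a$ with $m\in\M$, then $a\geq0$ and $g_k=\sigma a$. In particular, $\sigma g_k\geq0$ whenever $z$ has type $\sigma$.
\end{lemma}

\begin{proof}
(1) Apply Theorem \ref{t:laurent} at $s$ and at its neighbor in direction $k$. For both signs $\tau$, it shows that $z$ is a Laurent polynomial in the $y_l$, $l\neq k$, with coefficients in $R[u_\tau^{\pm1}]$. Since $P$ does not involve these $y_l$, the constant term is $\overline z$ in both cases. Hence $\overline z=fP^au_{-\sigma}^{-a}$ lies in $R[u_{-\sigma}^{\pm1}]$, which means that $fP^a\in R$.

(2) The element $m$ is a unit of $R$ and $P$ is not, so $a\geq0$ by (1). Setting $y_k=0$ fixes $u_+=x_k$ and turns $u_-$ into $M_-/x_k$. So it turns $\overline z$ into a Laurent monomial in which $x_k$ has exponent $\sigma a$. This monomial is a term of $z$, hence its exponent vector is the $\g$-vector of $z$.
\end{proof}

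\section{Sign-coherence of $\g$-vectors}

We retain $s$, $k$ and the notation of Section \ref{s:one}. The following proposition is the heart of the proof.

\begin{proposition}\label{p:type}
If $(s,t)$ is admissible, then there is a sign $\sigma$ such that all the variables $x_{1;t},\dots,x_{n;t}$ and $x^\vee_{1;t},\dots,x^\vee_{n;t}$ have type $\sigma$.
\end{proposition}

\begin{proof}
For $t=s$, take $\sigma=+$. Let $t$, $t'$, $p$ and $\eps$ be as in the proof of Lemma \ref{l:dual}, and suppose that $\sigma$ works for $t$. We begin with two observations, each of which also holds with $\B$ and $\B^\vee$ exchanged.

\smallskip
(a) \emph{If $\cc_{p;t}\notin\Z e_k$, then $x_{p;t'}$ has type $\sigma$.}

Indeed, $y^{\eps\cc_{p;t}}$ is then divisible by some $y_l$ with $l\neq k$. So \eqref{e:ex2} gives
\[
\overline{x_{p;t'}}=\overline{x_{p;t}}^{\,-1}\prod_{i\neq p}\overline{x_{i;t}}^{\,\beta_i},
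\]
and the elements $m\,u_\sigma^a$ with $m\in\M$, $a\in\Z$ form a group.

\smallskip
(b) \emph{If $\cc_{p;t}\in\Z e_k$, then $\cc_{p;t}=\sigma e_k$, row $k$ of $G^s_t(\B^\vee)$ is $\sigma e_p^T$, and $x^\vee_{p;t'}$ does not have type $\sigma$.}

Indeed, the relations $\g^\vee_{i;t}\cdot\cc_{p;t}=\delta_{ip}$ of Lemma \ref{l:dual} force $\cc_{p;t}=\eps e_k$, and show that row $k$ of $G^s_t(\B^\vee)$ is $\eps e_p^T$. Since $x^\vee_{p;t}$ has type $\sigma$, Lemma \ref{l:div}(2) gives $\eps=\sigma$. By \eqref{e:g} for $\B^\vee$, the $k$-th coordinate of $\g^\vee_{p;t'}$ is $-\sigma$. By Lemma \ref{l:div}(2) again, $x^\vee_{p;t'}$ cannot have type $\sigma$.

\smallskip
Comparing (b) for one pattern with (a) for the other, we see that $\cc_{p;t}\in\Z e_k$ if and only if $\cc^\vee_{p;t}\in\Z e_k$. If neither vector lies in $\Z e_k$, then $\sigma$ works for $t'$ by (a).

Suppose that both lie in $\Z e_k$. We show that $-\sigma$ works for $t'$, and by symmetry it suffices to treat $\B$. By (b) for both patterns, $\eps\cc_{p;t}=e_k$ and row $k$ of $G^s_t(\B)$ is $\sigma e_p^T$. Lemma \ref{l:div}(2) now gives
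\[
\overline{x_{p;t}}\in\M u_\sigma,\qquad\qquad \overline{x_{i;t}}\in\M\quad(i\neq p).
\]
So the variables $x_{i;t'}=x_{i;t}$ with $i\neq p$ also have type $-\sigma$. Moreover, \eqref{e:ex2} yields
\[
\overline{x_{p;t'}}=(y_km_1+m_2)\,u_\sigma^{-1}\qquad\text{with }m_1,m_2\in\M .
\]
By Lemma \ref{l:div}(1), $P=y_kM_++M_-$ divides $y_km_1+m_2$ in $R$. Looking at the highest and lowest powers of $y_k$, we find that the quotient is free of $y_k$, and therefore equals $m_2/M_-$. Thus $\overline{x_{p;t'}}=(m_2/M_-)\,u_{-\sigma}$, as required.
\end{proof}

Together with Lemma \ref{l:div}(2), this gives sign-coherence for admissible pairs.

\begin{corollary}\label{c:rows}
Let $(s,t)$ be admissible. For each $k$, the entries in row $k$ of $G^s_t(\B)$ and in row $k$ of $G^s_t(\B^\vee)$, taken together, are all $\geq0$ or all $\leq0$.
\end{corollary}

\section{The recurrence of $\g$-vectors}

Separating the cases $g_k\geq0$ and $g_k\leq0$, we can rewrite \eqref{e:rec} as
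\begin{equation}\label{e:rec2}
g'_k=-g_k,\qquad g'_l=g_l+g_k[\sigma b^s_{lk}]_+\quad(l\neq k),
\end{equation}
where $\sigma$ is any sign with $\sigma g_k\geq0$. By \eqref{e:mut}, this is exactly the rule for mutating, in direction $k$, a row $(g_1,\dots,g_n)$ placed below $B_s^T$.

\begin{proposition}\label{p:rec}
Let $s$ and $s'$ be joined by an edge labeled $k$. If $(s,t)$ and $(s',t)$ are admissible, then $\g^s_{i;t}$ and $\g^{s'}_{i;t}$ are related by \eqref{e:rec2}.
\end{proposition}

\begin{proof}
Setting $y_k=1$ in the cluster pattern with principal coefficients at $s$ amounts to deleting row $k$ from all its $C$-matrices. The remaining rows at $s$ are the $e_l^T$ with $l\neq k$, and mutation in direction $k$ does not change them. So we obtain the same cluster pattern by setting $y_k=1$ in the one with principal coefficients at $s'$, provided that the initial cluster of the latter is taken to be
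\[
(x_1,\dots,x_k',\dots,x_n),\qquad x_k'=(M_++M_-)/x_k .
\]
In this common pattern, take the $i$-th cluster variable at $t$ and set $y_l=0$ for all $l\neq k$. Call the result $w$.

By Proposition \ref{p:type} and Lemma \ref{l:div}(2) at $s$, we have
\[
w=m\,x_k^a\quad\text{or}\quad w=m\,(x'_k)^a,\qquad\text{with } m=\prod_{l\neq k}x_l^{m_l}\text{ and }a\geq0 .
\]
The same results at $s'$ also give an expression of this form. The two expressions coincide: $x_k$ and $x_k'$ have degrees $1$ and $-1$ in $x_k$, so $w$ determines $a$, then the variable used (if $a>0$), and then $m$.

As in the proof of Lemma \ref{l:div}(2), $\g^s_{i;t}$ is the exponent vector of the monomial obtained from this expression by replacing $x_k'$ with $M_-/x_k$. Since $b^{s'}_{lk}=-b^s_{lk}$, the vector $\g^{s'}_{i;t}$ is obtained likewise by replacing $x_k$ with $M_+/x_k'$. Hence, for $l\neq k$,
\[
\begin{array}{lllll}
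w=m\,x_k^a:& g_k=a,& g_l=m_l,& g'_k=-a,& g'_l=m_l+a[b^s_{lk}]_+;\\[3pt]
w=m\,(x'_k)^a:& g_k=-a,& g_l=m_l+a[-b^s_{lk}]_+,& g'_k=a,& g'_l=m_l.
\end{array}
\]
Both lines agree with \eqref{e:rec2}.
\end{proof}

It remains to remove the hypothesis of admissibility.

\begin{theorem}\label{t:coh}
For every matrix pattern, every pair of vertices is coherent, and hence admissible.
\end{theorem}

\begin{proof}
We use induction on the distance $d$ between the two vertices, for all matrix patterns at once. The case $d=0$ is clear. Let $d>0$, and assume that all pairs at distance less than $d$ are coherent. Then all pairs at distance \emph{at most} $d$ are admissible.

Let $\B$ be a matrix pattern, and let $s,t$ be at distance $d$. We claim that
\begin{equation}\label{e:transpose}
C^t_v(\B^T)=G^v_t(\B)^T
\end{equation}
for every vertex $v$ on the path from $t$ to $s$. For $v=t$, both sides are $I_n$. When $v$ moves along an edge of the path, each row on the left is mutated as a row placed below $B_v^T$. By Proposition \ref{p:rec}, so is each row on the right. This proves the claim.

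Taking $v=s$ in \eqref{e:transpose}, for $\B$ and for $\B^\vee$, we get
\[
C^t_s(\B^T)=G^s_t(\B)^T,\qquad C^t_s\big((\B^T)^\vee\big)=G^s_t(\B^\vee)^T .
\]
Corollary \ref{c:rows} now says precisely that $(t,s)$ is coherent for $\B^T$. Every matrix pattern is the transpose of a matrix pattern, and $s,t$ were arbitrary vertices at distance $d$. The induction is complete.
\end{proof}

\begin{theorem}\label{t:main}
Conjectures \ref{c:sign}, \ref{c:basis} and \ref{c:rec} hold for every totally sign-skew-symmetric matrix. In particular, they hold for every acyclic sign-skew-symmetric cluster algebra, with any choice of initial seed.
\end{theorem}

\begin{proof}
All pairs are admissible by Theorem \ref{t:coh}. So Conjecture \ref{c:sign} follows from Corollary \ref{c:rows}, Conjecture \ref{c:basis} from Lemma \ref{l:dual}(2), and Conjecture \ref{c:rec} from Proposition \ref{p:rec}.
\end{proof}

\begin{remark}
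The argument also reproves, in the same generality, the sign-coherence of $\cc$-vectors (Theorem \ref{t:coh}), the fact that $F$-polynomials have constant term $1$ (Lemma \ref{l:dual}(1)), and the tropical dualities in Lemma \ref{l:dual}(2) and \eqref{e:transpose}.
\end{remark}

\end{document}
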